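\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\O{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cQ{{\mathcal Q}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\fa{{\mathfrak a}}

\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title{Ideals of degree one in number fields of unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a$ be an algebraic integer and $f(x)$ a random polynomial with
coefficients $0$ and $1$. We prove that the probability that every prime
ideal of $\Z[a]$ dividing $f(a)$ has degree one is, up to an arbitrarily
small error, the product of $1-1/N(\p)$ over the primes $\p$ of degree
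greater than one. The result is unconditional, effective, and uniform over
all number fields: the number of coefficients of $f$ need only exceed a
power of the logarithm of the degree and height of $a$. As an application,
we determine the asymptotic probability that a random circulant matrix of
prime order has cyclic cokernel.
\end{abstract}

\maketitle

\section{Introduction}

An ideal of norm $N$ ought to divide the value $f(a)$ of a polynomial at an
algebraic integer about one time in $N$. In any number field, the
reciprocals of the norms of the primes of degree greater than one have a
convergent sum. One therefore expects that a typical value $f(a)$ is
divisible by no large prime of degree greater than one, and that quite
often it is divisible by none at all.

Levin and McKinnon \cite{LM} proved a version of this heuristic for a fixed
polynomial $f$ and the $S$-units $u$ of a fixed field. Using a theorem of
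Corvaja and Zannier \cite{CZ}, they showed that outside finitely many
cosets, the primes of degree greater than one contribute at most
$H(u)^\epsilon$ to the norm of $f(u)$. They deduced an analogue for
elliptic curves from a case of Vojta's Conjecture. That case has since been
proved by Levin \cite{Le}, and proofs of Vojta's Conjecture for points of
bounded degree have been announced (see \cite{Op} and the introduction of
\cite{Le}). These results leave two things out of reach. They require the
degree of the field to be bounded, and an error of $H^\epsilon$ is too
large to show that the primes in question are absent. The sieve of Ekedahl
\cite{Ek} does give exact densities, but for the points of a fixed lattice
that fill out a large box.

In this paper we prove the exact prediction of the heuristic, with no
restriction on the field. In Theorem~\ref{main}, $a$ is an arbitrary
nonzero algebraic integer, and $f$ runs over the $2^m$ polynomials of
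degree less than $m$ with coefficients $0$ and $1$. The number $m$ may be
as small as a power of the logarithm of the degree and height of $a$. The
price of this uniformity is that we obtain a statement about the proportion
of such $f$. We do not improve the bound of \cite{LM} for each individual
$S$-unit.

Primes of norm up to $\exp(m^c)$, for a small $c>0$, are treated by
adapting a Fourier argument of Konyagin \cite{Ko}, which was also used by
Breuillard and Varj\'u \cite{BV}. The difficulty lies with the larger
primes, since the norm of $f(a)$ can far exceed the number of polynomials.
For these we prove Theorem~\ref{gcd}, a bound for common divisors that is
polynomial in the degree of the field and independent of its discriminant.
As in \cite{LM}, it is applied to two conjugates of $f(a)$. Its proof
passes an auxiliary polynomial through a small sample of points, an idea
found in work of Walsh \cite{Wa}, and uses decoupling in the manner of
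Costello, Tao, and Vu \cite{CTV}.

In Theorem~\ref{cyc} we specialise to cyclotomic fields of prime conductor.
There, with probability tending to one, every prime dividing $f(a)$ has
degree one. We also find the probability that a random circulant matrix has
cyclic cokernel. For matrices with independent entries, that probability
was found by Nguyen and Wood \cite{NW}.

\section{Main Theorem}

Every value $f(a)$ lies in $\Z[a]$, so the residue fields that matter are
those of this ring. Above a rational prime that does not divide the index
of $\Z[a]$, they are the same as those of the full ring of integers. We
will use the following notation:\\

\begin{tabular}{ll}
$a$ & Nonzero algebraic integer of degree $d$\\
$g(x)$ & The minimal polynomial of $a$\\
$h(a)$ & The absolute logarithmic Weil height of $a$\\
$\lambda$ & The number $\log(d+h(a)+2)$\\
$R$ & The ring $\Z[a]$\\
$\p$ & A prime (that is, maximal ideal) of $R$\\
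$p$ & The characteristic of $R/\p$\\
$\deg\p$ & The degree of $R/\p$ over $\F_p$\\
$N(\fa)$ & The cardinality of $R/\fa$\\
$\xi_0,\ldots,\xi_{m-1}$ & Independent random variables, uniform on $\{0,1\}$\\
$f(x)$ & The random polynomial $\sum_{i=0}^{m-1}\xi_ix^i$\\
$f_I(x)$ & The partial sum $\sum_{i\in I}\xi_ix^i$
\end{tabular}

\vspace{.1in}

We say that $\p$ divides $z$ if $z\in\p$. All implied constants in this
section are absolute and effective.

\begin{thm}\label{main}
Let $\cS$ be any set of primes of $R$ of degree greater than one.
\begin{enumerate}
\item\label{mainprod}
For every $\epsilon>0$ there is an effective constant $C$, depending only
on $\epsilon$, such that if $m\geq\lambda^C$, then
\[
\Big|\Pr\big(\text{no $\p\in\cS$ divides $f(a)$}\big)
-\prod_{\p\in\cS}\Big(1-\frac1{N(\p)}\Big)\Big|\leq\epsilon.
\]
\item\label{mainsum}
If $m\geq\lambda^{600}$, then
\[
\Pr\big(\text{some $\p\in\cS$ divides $f(a)$}\big)
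\leq\sum_{\p\in\cS}\frac1{N(\p)}+O(m^{-1/300}).
\]
\end{enumerate}
\end{thm}

When $\cS$ contains all the primes of degree greater than one, part
\eqref{mainprod} gives the probability that $f(a)$ is supported entirely on
primes of degree one. The sum and the product converge. Indeed, at most
$d/2$ primes of degree greater than one lie above each $p$, so for
$W\geq1$ we have
\begin{equation}\label{tail}
\sum_{\deg\p>1,\ N(\p)>W}\frac1{N(\p)}
\leq\frac d2\sum_p\frac1{\max\{p^2,W\}}\leq\frac{2d}{\sqrt W}.
\end{equation}

The key to the proof is the following theorem on common divisors.

\begin{thm}\label{gcd}
Let $F\subset\C$ be a number field of degree $D$, let $H\geq1$, and let
$0<\rho\leq1$. Let $X,Y,Z$ be independent random vectors in $\O_F^2$, all
conjugates of whose coordinates have modulus at most $e^H$. Suppose that
each of $X,Y,Z$ lies on any given affine line of $\C^2$ with probability
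at most $\rho$. Let $\cQ$ be the set of primes $\q$ of $\O_F$ such that $Y$
lies in any given class modulo $\q$ with probability at most $\rho$. Then
\[
\Pr\big(X+Y+Z\equiv(0,0)\ (\mathrm{mod}\ \q)\text{ for some }\q\in\cQ\big)
\ll D^{3/2}H\rho^{1/5}.
\]
\end{thm}

\begin{proof}
Put $V=Y+Z$. We first claim that for every nonzero $\Phi\in\C[x,y]$,
\begin{equation}\label{curve}
\Pr(\Phi(V)=0)\leq2\sqrt\rho\,\deg\Phi.
\end{equation}
It suffices to show that $\Pr(V\in\Gamma)\leq2e\sqrt\rho$ for an
irreducible curve $\Gamma$ of degree $e$. This is clear if $\Gamma$ is a
line. Otherwise, let $Z'$ be an independent copy of $Z$. The
Cauchy--Schwarz inequality gives
\[
\Pr(V\in\Gamma)^2\leq\Pr\big(Y\in(\Gamma-Z)\cap(\Gamma-Z')\big).
\]
We have $Z=Z'$ with probability at most $\rho$. If $Z\neq Z'$, the two
translates are distinct, because an irreducible curve invariant under a
nonzero translation is a line. They then meet in at most $e^2$ points. So
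the right-hand side is at most $(1+e^2)\rho$, which proves \eqref{curve}.

Now let $T=\lceil\rho^{-2/5}\rceil$ and $L=\lceil\sqrt{2DT}\,\rceil$. Let
$X_1,\ldots,X_T$ be copies of $X$, independent of each other and of $Y$
and $Z$. Let $M$ be the number of indices $i$ such that
$V\equiv-X_i\pmod\q$ for some $\q\in\cQ$. The probability to be estimated
is the expectation of $M/T$.

We construct a polynomial through the points $-X_i$. Put $A=e^{2LH}$ and
$B=\lceil5L^2A\rceil$. There are $(B+1)^{L^2}$ polynomials of degree less
than $L$ in each of $x$ and $y$, with coefficients in $\{0,\ldots,B\}$.
The conjugates of the values of such a polynomial at $-X_1,\ldots,-X_T$ are
described by $DT$ real numbers (real and imaginary parts), each of absolute
value at most $L^2AB$. The range of each is covered by at most
$5L^2AB\leq B^2$ intervals of length $1/2$. Since $B^{2DT}<(B+1)^{L^2}$,
two of the polynomials give the same $DT$ intervals. Let $\Phi$ be their
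difference. All conjugates of the algebraic integer $\Phi(-X_i)$ have
modulus less than one, so $\Phi(-X_i)=0$ for every $i$. Thus
$\Phi\in\Z[x,y]$ is nonzero, has coefficients of size $e^{O(LH)}$, and may
be chosen as a function of $X_1,\ldots,X_T$ alone.

We discard two events. The first is $\Phi(V)=0$. As $V$ is independent of
$\Phi$, its probability is at most $4L\sqrt\rho$ by \eqref{curve}. The
second is that
\[
V\equiv-X_i\equiv-X_j\pmod\q
\]
for some $i\neq j$ and some $\q\in\cQ$. For given $i$ and $j$, we have
$X_i=X_j$ with probability at most $\rho$. If $X_i\neq X_j$, then a nonzero
coordinate of $X_i-X_j$ has norm $e^{O(DH)}$, so $X_i\equiv X_j$ modulo
only $O(DH)$ primes. For each of these that lies in $\cQ$, the probability
that $V\equiv-X_i$ is at most $\rho$. So the second event has probability
$O(T^2DH\rho)$.

Suppose that neither event occurs. Each index counted by $M$ then has a
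prime of its own, and that prime divides $\Phi(V)$, because
$\Phi(V)\equiv\Phi(-X_i)=0$. But $\Phi(V)$ is a nonzero algebraic integer
of norm $e^{O(DLH)}$. Hence $M\ll DLH$. Since $M\leq T$ always, the
expectation of $M/T$ is
\[
\ll\frac{DLH}{T}+L\sqrt\rho+T^2DH\rho\ll D^{3/2}H\rho^{1/5}.\qedhere
\]
\end{proof}

To apply Theorem~\ref{gcd}, we need to know that the sums $f_I(a)$ are well
spread out. The only obstruction comes from roots of unity. Call a
polynomial \emph{$n$-short} if it is nonzero, has degree less than $n$, and
has coefficients in $\{0,\pm1\}$.

\begin{lem}\label{unity}
Let $n\geq300$ and $\beta\in\C^*$. If each of $\beta$ and $\beta^{n^3}$ is
a root of an $n$-short polynomial, then $\beta$ is a root of unity of order
at most $2n^2$.
\end{lem}

\begin{proof}
The number $\beta$ is an algebraic integer of some degree $e<n$. The roots
of a short polynomial have modulus less than $2$, so every conjugate of
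$\beta$ has modulus less than $2^{1/n^3}<1+n^{-3}$. By a theorem of
Blanksby and Montgomery \cite{BM}, a nonzero algebraic integer of degree
$e$ whose conjugates all have modulus at most $1+(30e^2\log6e)^{-1}$ is a
root of unity. This applies to $\beta$, since $30\log6n\leq n$. The order
$r$ of $\beta$ satisfies $\sqrt{r/2}\leq\varphi(r)<n$.
\end{proof}

For the next five lemmas, we fix an integer $t$ with
\begin{equation}\label{hyp}
t\geq200(\lambda+\log m),\qquad m\geq t^{300}.
\end{equation}
These conditions force $t>10^5$, which is enough for the numerical
inequalities below. The letter $I$ will denote a set of at least $m/4$
consecutive integers in $[0,m)$.

Let $\p$ be a prime not dividing $a$; every prime of degree greater than
one has this property. We say that $\p$ has \emph{small order} if the
multiplicative order of $a$ modulo $\p$ is at most $t^{17}$, and
\emph{large order} otherwise. At most $t^{34}$ primes of small order lie
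above any $p$. We call $\p$ \emph{moderate} if $N(\p)\leq2^{t^6}$ and, in
addition, either $\p$ has large order or $p\leq t^{100}$. There are at most
$d\,2^{t^6}\leq2^{2t^6}$ moderate primes.

The next lemma is our version of Konyagin's argument.

\begin{lem}\label{mix}
Let $\fa$ be a product of $j$ distinct moderate primes, where $j\leq t$ and
$m\geq t^{300j}$. Then for every $z\in R$,
\[
\Big|\Pr\big(f_I(a)\equiv z\ (\mathrm{mod}\ \fa)\big)-\frac1{N(\fa)}\Big|
\leq2^{-t^8}.
\]
\end{lem}

\begin{proof}
Let $\psi$ be a nontrivial additive character of $R/\fa$, and write
$\psi(a^i)=\exp(2\pi\sqrt{-1}\,s_i)$ with $|s_i|\leq1/2$. The expectation
of $\psi(f_I(a))$ has modulus
\[
\prod_{i\in I}|\cos\pi s_i|\leq\exp\Big(-\sum_{i\in I}s_i^2\Big).
\]
By Fourier inversion, it suffices to prove that
$\sum_{i\in I}s_i^2\geq t^8$.

The ring $R/\fa$ is a product of fields. After removing the factors on
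which $\psi$ is trivial, we may assume that $\ker\psi$ contains no nonzero
ideal. Put $n=t^8$, so that $2^n>N(\fa)$. The subgroups generated by
$1,a,\ldots,a^i$ increase strictly with $i$ until they reach $R/\fa$, and
$a$ is a unit in this ring. So any $n$ consecutive powers of $a$ generate
$R/\fa$ as a group.

Suppose first that $p\leq t^{100}$ for every prime factor $\p$ of $\fa$.
Then a nonzero $s_i$ has $|s_i|\geq t^{-100j}$, and there is a nonzero
$s_i$ among any $n$ consecutive ones. Hence
$\sum s_i^2\geq mt^{-200j}/8n\geq t^8$.

Otherwise, some prime factor of $\fa$ has large order. We claim that every
block of $2n^4$ consecutive indices contains an $i$ with $|s_i|\geq1/n$.
This gives $\sum s_i^2\geq m/16n^6\geq t^8$, as required.

Suppose that the claim fails for some block. By the pigeonhole principle,
there are $n$-short polynomials $P$ and $P'$ such that $P(a)$ and
$P'(a^{n^3})$ lie in $\fa$. We may take $P(0)\neq0$. Put
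$Q(x)=P'(x^{n^3})$, and let $\sigma$ be the shift
$(\sigma s)_i=s_{i+1}$. The terms of the sequences $P(\sigma)s$ and
$Q(\sigma)s$ are integers. Those that involve only indices from the block
have absolute value less than one, so they vanish.

Let $G\in\Z[x]$ be the monic greatest common divisor of $P$ and $Q$. We can
write $G=AP+BQ$ in $\Q[x]$, where $AP$ and $BQ$ have degree at most $n^4$.
It follows that $(G(\sigma)s)_i=0$, and hence $\psi(a^iG(a))=1$, for the
first $n$ indices $i$ of the block. So $\psi$ is trivial on the ideal
generated by $G(a)$, and therefore $G(a)\in\fa$. By Lemma~\ref{unity}, $G$
is a product of cyclotomic polynomials of orders at most $2n^2\leq t^{17}$.
Every prime factor of $\fa$ then has small order, a contradiction.
\end{proof}

\begin{lem}\label{atoms}
Suppose that $\deg\p\geq t$, or that $\p$ has large order and
$N(\p)\geq2^t$. Then $f_I(a)$ lies in any given class modulo $\p$ with
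probability at most $2^{1-t}$.
\end{lem}

\begin{proof}
If $\p$ has large order and $N(\p)\leq2^{t^6}$, this follows from
Lemma~\ref{mix}. In the other cases we show that for $s=1$ or $s=t^3$, the
$2^t$ subset sums of $1,a^s,\ldots,a^{s(t-1)}$ are distinct modulo $\p$.
The lemma then follows by conditioning on all the $\xi_i$ except those with
$i=\min I+sl$, $0\leq l<t$.

If $\deg\p\geq t$, we can take $s=1$. In the remaining case, $\deg\p<t$ and
$N(\p)>2^{t^6}$, so $p>2^{t^5}$. Suppose that both values of $s$ fail. Then
$\p$ contains $P(a)$ and $P'(a^{t^3})$ for some $t$-short polynomials $P$
and $P'$, with $P(0)\neq0$. Let $G\in\Z[x]$ be a monic irreducible factor
of $P$ with $G(a)\in\p$. Since $\p$ has large order, Lemma~\ref{unity}
shows that $G$ does not divide $P'(x^{t^3})$. The resultant of these two
polynomials is therefore a nonzero multiple of $p$. But the roots of $G$
have modulus less than $2$, so the resultant has absolute value at most
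$(t\,2^{t^3(t-1)})^t\leq2^{t^5}<p$. This is a contradiction.
\end{proof}

\begin{lem}\label{lines}
Suppose that $a$ is not a root of unity of order at most $2t^4$. Let
$a_1\neq a_2$ be conjugates of $a$. Then $(f_I(a_1),f_I(a_2))$ lies on any
given affine line of $\C^2$ with probability at most $2^{-t}$.
\end{lem}

\begin{proof}
Let the line be $\mu_1x+\mu_2y=z$, and put $u_i=\mu_1a_1^i+\mu_2a_2^i$.
Choose a maximal set $B\subset I$ such that the $u_b$, $b\in B$, have
distinct subset sums. If $|B|\geq t$, we finish by conditioning on the
$\xi_i$ with $i\notin B$.

Suppose that $|B|<t$. By maximality, each $u_i$ with $i\in I$ is a
combination of the $u_b$ with coefficients in $\{0,\pm1\}$. Let $n=t^2$,
$i_0=\min I$, and $s\in\{1,n^3\}$. The subset sums of the $n$ vectors
\[
(u_{i_0+sl},\,u_{i_0+sl+1}),\qquad 0\leq l<n,
\]
take at most $(2n+1)^{2t}<2^n$ values. So there is an $n$-short polynomial
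$P$ with
\[
\mu_1a_1^iP(a_1^s)+\mu_2a_2^iP(a_2^s)=0\qquad\text{for }i=i_0,\ i_0+1.
\]
Since $a_1$ and $a_2$ are distinct and nonzero, we get
$\mu_1P(a_1^s)=\mu_2P(a_2^s)=0$, and hence $P(a^s)=0$. As there is such a
$P$ for both values of $s$, Lemma~\ref{unity} contradicts the hypothesis on
$a$.
\end{proof}

We can now dispose of the primes that are not moderate.

\begin{lem}\label{large}
With probability $1-O(2^{-t/10})$, the following holds. Every prime $\p$ of
large order with $N(\p)\geq2^t$ that divides $f(a)$ has degree one, and is
the only prime above $p$ that divides $f(a)$.
\end{lem}

\begin{proof}
We may assume that $R$ has a prime of large order, so that
Lemma~\ref{lines} applies. Split $[0,m)$ into three intervals
$I_1,I_2,I_3$, each containing at least $m/4$ integers. For conjugates
$a_1\neq a_2$ of $a$, let $F=\Q(a_1,a_2)$, and let $X,Y,Z$ be the vectors
$(f_I(a_1),f_I(a_2))$ for $I=I_1,I_2,I_3$. They satisfy the hypotheses of
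Theorem~\ref{gcd} with
\[
D\leq d^2,\qquad H=1+\log m+md\,h(a),\qquad\rho=2^{1-t}.
\]

Suppose that some $\p$ violates the conclusion. Then $f$ and $g$ have two
distinct common roots $\theta_1,\theta_2\in\overline{\F}_p$, where $\p$ is
the kernel of $a\mapsto\theta_1$. (If $\deg\p>1$, take
$\theta_2=\theta_1^p$.) Modulo a prime above $p$ in the splitting field of
$g$, these are the reductions of two conjugates $a_1\neq a_2$. Let $\q$ be
the restriction of that prime to $F=\Q(a_1,a_2)$. Then
\[
X+Y+Z=(f(a_1),f(a_2))\equiv(0,0)\pmod\q.
\]
The first coordinate of $Y$ reduces to $f_{I_2}(\theta_1)$, so $\q\in\cQ$
by Lemma~\ref{atoms}.

Summing the bound of Theorem~\ref{gcd} over the fewer than $d^2$ pairs
$(a_1,a_2)$, we find that the probability of a violation is
$O(d^5H2^{-t/5})$. Finally, $d^5H\ll me^{7\lambda}\leq2^{t/10}$ by
\eqref{hyp}.
\end{proof}

\begin{lem}\label{moderate}
With probability $1-O(1/t)$, every prime of degree greater than one that
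divides $f(a)$ is moderate.
\end{lem}

\begin{proof}
By Lemma~\ref{large}, we need only consider primes of small order. At most
$t^{134}$ of these have $p\leq t^{100}$. Any of them that is not moderate
has degree at least $t$, and so divides $f(a)$ with probability at most
$2^{1-t}$ by Lemma~\ref{atoms}. Their total contribution is $O(1/t)$.

Suppose now that $\p$ divides $f(a)$, that $\deg\p>1$ and $p>t^{100}$, and
that the image $\theta$ of $a$ has order $r\leq t^{17}$. Let $s$ be the
residue of $p$ modulo $r$. Then $\theta^s=\theta^p\neq\theta$ and
$f(\theta)=f(\theta^s)=0$. Let $\omega\in\C$ be a primitive $r$th root of
unity. Some prime of $\Z[\omega]$ above $p$ divides both $f(\omega)$ and
\[
\delta=f(\omega)-f(\omega^s).
\]
We bound the probability of this event for fixed $r$ and $s$. Let $S_c$ be
the sum of the $\xi_i$ with $i\equiv c\pmod r$. These are independent
binomial variables, taking each value with probability
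$O(\sqrt{r/m})=O(t^{-100})$. Since their distributions are unimodal, they
lie in any given class modulo a prime $p>t^{100}$ with probability at most
$1/p+O(t^{-100})=O(t^{-100})$.

We have $\delta=\sum_{c=1}^{r-1}S_c(\omega^c-\omega^{sc})$, and the
coefficient of $S_1$ is nonzero. So $\delta=0$ with probability
$O(t^{-100})$. Condition on values of $S_1,\ldots,S_{r-1}$ with
$\delta\neq0$. The norm of $\delta$ has absolute value at most $(2m)^r$, so
$\delta$ has at most $rt$ prime divisors. For one of these to divide
$f(\omega)$, the variable $S_0$ must lie in a prescribed class modulo $p$.
The probability for given $r$ and $s$ is therefore $O(t^{18-100})$. There
are at most $t^{34}$ pairs $(r,s)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For \eqref{mainsum}, take $t=\lfloor m^{1/300}\rfloor$. We may assume that
$m$ exceeds a large absolute constant, and then \eqref{hyp} holds. By
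Lemma~\ref{moderate}, at a cost of $O(1/t)$ we need only consider the
moderate primes in $\cS$. There are at most $2^{2t^6}$ of them, and by
Lemma~\ref{mix} each divides $f(a)$ with probability at most
$1/N(\p)+2^{-t^8}$. This proves \eqref{mainsum}.

For \eqref{mainprod}, assume that $\epsilon<1$ and put
$\Lambda=\log(8/\epsilon)$. Choose $j$ with
$(\Lambda+1)^j/j!\leq\epsilon/8$, and let $t=\lfloor m^{1/(300j)}\rfloor$.
We have $\lambda\leq m^{1/C}$ and $m\geq(\log3)^C$. So if $C$ is large
enough in terms of $\epsilon$, then \eqref{hyp} holds, $t\geq j$, and $t$
is as large as we wish.

By \eqref{tail} and the bound on the number of primes of small order, the
sum of $1/N(\p)$ over the primes in $\cS$ that are not moderate is at most
\[
2d\,2^{-t^6/2}+t^{34}\sum_{p>t^{100}}p^{-2}\ll1/t.
\]
Together with Lemma~\ref{moderate}, this shows that removing these primes
from $\cS$ changes both the probability and the product by $O(1/t)$. So we
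may assume that every prime in $\cS$ is moderate. Let
$\Sigma=\sum_{\p\in\cS}1/N(\p)$.

Suppose first that $\Sigma\leq\Lambda+1$. Let $M_i$ and $E_i$ be the sums
of $\Pr(f(a)\in\fa)$ and of $1/N(\fa)$, respectively, over the products
$\fa$ of $i$ distinct primes in $\cS$. For $i\leq j$, Lemma~\ref{mix} gives
\[
|M_i-E_i|\leq2^{2it^6-t^8}\leq2^{-t}.
\]
By the Bonferroni inequalities, the probability in the theorem is within
$M_j$ of $\sum_{i<j}(-1)^iM_i$, and the product is within $E_j$ of
$\sum_{i<j}(-1)^iE_i$. Since $E_j\leq\Sigma^j/j!\leq\epsilon/8$, the two
differ by at most $\epsilon/4+(j+1)2^{-t}$.

Suppose now that $\Sigma>\Lambda+1$. Choose a subset of $\cS$ for which the
corresponding sum lies in $[\Lambda,\Lambda+1]$. For this subset the
product is at most $e^{-\Lambda}=\epsilon/8$, so by the first case the
probability is at most $3\epsilon/8+(j+1)2^{-t}$. Both can only decrease
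when we return to $\cS$. In either case, the total error is at most
$\epsilon$ once $t$ is large.
\end{proof}

Combining the theorem with \eqref{tail}, we see that a typical $f(a)$ has
no prime divisor of degree greater than one whose norm is much larger than
$d^2$, however large $f(a)$ may be.

\begin{cor}\label{mcor}
If $m\geq\lambda^{600}$ and $W\geq1$, then with probability at least
$1-2dW^{-1/2}-O(m^{-1/300})$, every prime of norm greater than $W$ that
divides $f(a)$ has degree one. For fixed $a$,
\[
\lim_{m\to\infty}\Pr\big(\text{every prime dividing $f(a)$ has degree one}\big)
=\prod_{\deg\p>1}\Big(1-\frac1{N(\p)}\Big)>0.
\]
\end{cor}

\begin{exm}
Let $a=10+\sqrt2$, so that $R=\Z[\sqrt2]$. The $2^m$ values $f(a)$ form a
very sparse subset of a box containing on the order of $98^m$ points of
$R$. Nevertheless, the proportion of them that are divisible by no inert
prime tends to $\prod_{p\equiv\pm3\,(8)}(1-p^{-2})$.
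\end{exm}

The next example shows that some lower bound for $m$ in terms of $a$ is
necessary.

\begin{exm}
Fix $m$. Apart from $0$, $x^i$, and $x^i(1+x)$, every $f$ has a nonlinear
irreducible factor over $\Q$, and hence modulo infinitely many primes. For
these $f$, choose distinct primes $p_f>2^m$ and nonlinear monic irreducible
factors $g_f$ of $f$ modulo $p_f$. By the Chinese Remainder Theorem, there
is a monic $g\in\Z[x]$ of degree $m$ that is irreducible modulo $2$ and
divisible by $g_f$ modulo $p_f$ for every such $f$. Let $a$ be a root of
$g$, and let $\cS$ consist of the primes $(p_f,g_f(a))$. Then
$\sum_{\p\in\cS}1/N(\p)\leq2^{-m}$, but $f(a)$ is divisible by a prime in
$\cS$ for all but at most $2m$ polynomials $f$.
\end{exm}

\section{Cyclotomic Fields}

The uniformity in Theorem~\ref{main} allows the field to grow along with
$f$, or much faster. We work out the case of cyclotomic fields of prime
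conductor, keeping the notation of the previous section and adding the
following:\\

\begin{tabular}{ll}
$n$ & Odd prime, tending to infinity\\
$\zeta$ & Primitive $n$th root of unity, which takes the place of $a$\\
$C_f$ & For $m=n$, the circulant matrix $(\xi_{i-j})_{i,j\in\Z/n\Z}$\\
$U_n$ & The set of positive integers $u$ such that $un+1$ is prime
\end{tabular}

\vspace{.1in}

Here $R=\Z[\zeta]$ is the full ring of integers, and $\lambda=\log(n+1)$.

\begin{thm}\label{cyc}
As $n\to\infty$ through the primes, the following hold.
\begin{enumerate}
\item\label{cyca}
If $m\geq(\log(n+1))^{600}$, then every prime dividing $f(\zeta)$ has
degree one with probability $1-O(\log\log n/\log n)$.
\item\label{cycb}
If $m=n$, then each of the groups $\Z[\zeta]/(f(\zeta))$ and
$\Z^n/C_f\Z^n$ is cyclic with probability
\[
\prod_{u\in U_n}\Big(1+\frac1u\Big)e^{-1/u}+o(1).
\]
\end{enumerate}
\end{thm}

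The answer in \eqref{cycb} depends on the arithmetic of $n$. For instance,
it contains the factor $\frac32e^{-1/2}=0.909\ldots$ exactly when $n$ is a
Sophie Germain prime. Since $U_n$ consists of even numbers, the product is
always at least $e^{-\gamma/2}/\Gamma(3/2)=0.845\ldots$, where $\gamma$ is
Euler's constant.

\begin{proof}
For \eqref{cyca}, by Theorem~\ref{main}\eqref{mainsum} it suffices to show
that
\[
\sum_{\deg\p>1}\frac1{N(\p)}\ll\frac{\log\log n}{\log n}.
\]
A rational prime $p$ of order $r>1$ modulo $n$ contributes $(n-1)/(rp^r)$
to this sum. As $n$ divides $(p^r-1)/(p-1)$, we have $p^r>n(p-1)$ and
$r>\log n/\log p$. Put $y=(\log n)^2$. The primes $p\leq y$ contribute at
most
\[
\sum_{p\leq y}\frac{\log p}{(p-1)\log n}\ll\frac{\log\log n}{\log n}.
\]
If $p>y$, then $p^r>ny/2$. Given $Q$ and $r$, the primes of order $r$ with
$Q<p^r\leq2Q$ lie in at most $r$ classes modulo $n$, so there are at most
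$r(1+\sqrt{2Q}/n)$ of them. They contribute at most $(n+\sqrt{2Q})/Q$.
Only $O(\log Q)$ values of $r$ occur. Summing over $Q=2^{i-1}ny$, $i\geq0$,
we obtain $O(1/\log n)$. This proves \eqref{cyca}.

For \eqref{cycb}, we may assume that $0<f(1)<n$ and that every prime
dividing $f(\zeta)$ has degree one, since this fails with probability
$o(1)$. The prime above $n$ then does not divide $f(\zeta)$, so every prime
that does lies above some $p\equiv1\pmod n$. We have
\[
\Z^n/C_f\Z^n\cong\Z[x]/(x^n-1,f)\cong\Z/f(1)\Z\times\Z[\zeta]/(f(\zeta)).
\]
The second isomorphism holds because $\Z[x]/(x^n-1)\to\Z\times\Z[\zeta]$
becomes an isomorphism after inverting $n$, and $n$ is invertible in the
quotients by $f$. The prime factors of $f(1)$ are less than $n$, so the two
factors on the right have coprime orders. Thus the two groups in the
theorem are cyclic together. Let $Z_p$ be the number of primes above
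$p\equiv1\pmod n$ that divide $f(\zeta)$. For these primes,
$R/\p^i\cong\Z/p^i\Z$. So the groups are cyclic if and only if $Z_p\leq1$
for every such $p$.

Take $t=\lceil(\log n)^2\rceil$. For any fixed $j$ and all large $n$, the
conditions \eqref{hyp} hold, $j\leq t$, and $n\geq t^{300j}$. Modulo every
prime not above $n$, the order of $\zeta$ is $n>t^{17}$. By
Lemma~\ref{large}, with probability $1-o(1)$ we have $Z_p\leq1$ for all
$p\geq2^t$. The primes above the remaining $p$ are moderate. Fix a positive
integer $K$. By Lemma~\ref{mix}, the probability that $Z_p\geq2$ for some
$p=un+1<2^t$ with $u>K$ is at most
\[
\sum_{u>K}\binom{n-1}2\frac1{(un)^2}+n^22^{t-t^8}\leq\frac1K+o(1).
\]

It remains to treat the primes $p=un+1$ with $u\leq K$. Splitting the
values of $n$ into finitely many classes, we may assume that the set
$U=U_n\cap[1,K]$ does not depend on $n$. For fixed integers $j_u\geq0$,
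Lemma~\ref{mix} shows that the expectation of
$\prod_{u\in U}\binom{Z_{un+1}}{j_u}$ is
\[
\prod_{u\in U}\binom{n-1}{j_u}(un+1)^{-j_u}+o(1)
=\prod_{u\in U}\frac{u^{-j_u}}{j_u!}+o(1).
\]
By the method of moments, the $Z_{un+1}$, $u\in U$, converge jointly to
independent Poisson variables with means $1/u$. The probability that they
are all at most one therefore tends to $\prod_{u\in U}(1+1/u)e^{-1/u}$.
Finally, $1-u^{-2}\leq(1+1/u)e^{-1/u}\leq1$, so the factors with $u>K$
change the product by at most $1/K$. Letting $K\to\infty$ completes the
proof.
\end{proof}

\end{document}
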